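# A short proof that the minimal surface equation determines a Riemannian surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cârstea, Lassas, Liimatainen and Oksanen proved that the Dirichlet-to-Neumann map of the minimal surface equation determines a compact Riemannian surface up to isometry. We give a short proof. The conformal factor is recovered at each point from one holomorphic function and polynomial approximation on an interval. No stationary phase, Morse phase functions or boundary determination of the conformal factor is needed. The proof covers non-orientable surfaces. We also prove the Lassas–Uhlmann theorem on the conformal class, so only textbook results are quoted.

## 1. Introduction

A *surface* is a smooth compact two-dimensional Riemannian manifold $(\Sigma,g)$ with smooth boundary $\Gamma$ and no closed components. (A closed component cannot be seen from the boundary.) It need not be connected or orientable. Consider the minimal surface equation

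$$
\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0\ \text{ in }\Sigma,\qquad u|_\Gamma=f. \tag{1}
$$

Fix $0<\alpha<1$. The linearization of (1) at $u=0$ is the Dirichlet problem for $\Delta=\operatorname{div}\nabla$. By the inverse function theorem, each small $f\in C^{2,\alpha}(\Gamma)$ therefore gives a unique small solution, and

$$
\|u\|_{C^{2,\alpha}(\Sigma)}\le C\|f\|_{C^{2,\alpha}(\Gamma)}. \tag{2}
$$

The Dirichlet-to-Neumann map is $\Lambda_g f=\partial_\nu u|_\Gamma$, where $\nu$ is the outward unit normal.

**Theorem 1** ([CLLO, Theorem 1.2]). *Let $(\Sigma_1,g_1)$ and $(\Sigma_2,g_2)$ be surfaces with the same boundary $\Gamma$. Suppose that $\Lambda_{g_1}f=\Lambda_{g_2}f$ for all sufficiently small $f\in C^{2,\alpha}(\Gamma)$. Then there is a diffeomorphism $F:\Sigma_1\to\Sigma_2$ with $F^*g_2=g_1$ and $F|_\Gamma=\mathrm{Id}$.*

### Previous proofs

The proof in [CLLO] has four steps.

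1. The first linearization and the theorem of Lassas and Uhlmann [LU] give a diffeomorphism with $F^*g_2=cg_1$.
2. The third linearization gives an integral identity involving $Q=1-c^{-1}$ and the gradients of four harmonic functions.
3. Oscillating approximate solutions from [KY], remainder estimates and an induction show that $Q$ vanishes to infinite order on $\Gamma$.
4. Holomorphic Morse phases and amplitudes from [GT], together with stationary phase, show that $Q=0$.

The papers [CLLT1, CLT] treat more general ambient metrics, and [CLLT2] builds on them. They also recover the conformal factor by third linearization and stationary phase, using complex geometric optics solutions. They avoid step 3 by assuming that the metrics agree to infinite order at the boundary. The proof in [CLLO] is the simplest earlier proof of Theorem 1 that I know.

### What is new

The main contribution is Lemma 4: *a continuous function orthogonal to $|\nabla v|^4$ for every harmonic $v$ is zero.* Its proof takes a few lines and replaces both steps 3 and 4, that is, Proposition 3.1 and Theorem 3.2 of [CLLO]. It treats boundary and interior points alike. It also applies to non-orientable surfaces, whereas step 4 uses holomorphic functions on $\Sigma$ itself.

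Lemma 4 involves one real harmonic function at a time. Step 2 therefore reduces to Green's formula (Lemma 2), and we never differentiate the equation in a parameter.

Sections 2–4 are the whole proof for a reader who quotes the Lassas–Uhlmann theorem, as [CLLO] does. Section 5 proves that theorem as well.

Exponential test functions go back to Calderón [Ca]. The closest precedent for our use of approximation is the work of Liimatainen and Salo [LS]. They use the Stone–Weierstrass theorem to prove completeness of products of harmonic functions on holomorphically separable Kähler manifolds. Here we need products of gradients, and $\Sigma$ may have no complex structure.

### Results quoted

For $f\in C^\infty(\Gamma)$ with harmonic extension $v$, write $S_gf=\partial_\nu v|_\Gamma$. Besides Schauder theory, isothermal coordinates and elementary analysis, we use two textbook facts.

**(A)** The operator $S_g$ is a first-order pseudodifferential operator with principal symbol $|\xi|_g$, for $\xi\in T^*\Gamma$ [Ta, Chapter 7, §11]. In particular, $S_g$ determines the arc length $d\ell$ on $\Gamma$. This is needed only because Theorem 1 does not assume that $d\ell$ is known.

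**(B)** On a connected non-compact Riemann surface, every divisor is the divisor of a meromorphic function. This is the Weierstrass theorem, due in this generality to Florack [Fl]; see [Fo, Theorem 26.5]. We use it only for a divisor consisting of one point.

## 2. What the data determine

**Lemma 2.** *The restriction of $\Lambda_g$ to any neighbourhood of $0$ determines $S_g$. For each real $f\in C^\infty(\Gamma)$ with harmonic extension $v$, it also determines $\int_\Sigma|\nabla v|^4\,dV$.*

*Proof.* For small $\varepsilon>0$, write the solution of (1) with boundary value $\varepsilon f$ as $\varepsilon v_\varepsilon$. Then $v_\varepsilon|_\Gamma=f$ and

$$
\operatorname{div}(\sigma_\varepsilon\nabla v_\varepsilon)=0,\qquad \sigma_\varepsilon=(1+\varepsilon^2|\nabla v_\varepsilon|^2)^{-1/2}.
$$

By (2), $v_\varepsilon$ is bounded in $C^{2,\alpha}$. Hence $\Delta(v_\varepsilon-v)=\operatorname{div}((1-\sigma_\varepsilon)\nabla v_\varepsilon)$ is $O(\varepsilon^2)$ in $C^{0,\alpha}$. Since $v_\varepsilon-v$ vanishes on $\Gamma$, the Schauder estimate gives $v_\varepsilon\to v$ in $C^{2,\alpha}$. Thus

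$$
S_gf=\lim_{\varepsilon\to0}\varepsilon^{-1}\Lambda_g(\varepsilon f).
$$

So $S_g$ is determined, and by (A) so is $d\ell$.

Test $\Delta v=0$ against $v_\varepsilon$, test $\operatorname{div}(\sigma_\varepsilon\nabla v_\varepsilon)=0$ against $v$, and subtract:

$$
\int_\Gamma f\,(\partial_\nu v-\sigma_\varepsilon\partial_\nu v_\varepsilon)\,d\ell
=\int_\Sigma(1-\sigma_\varepsilon)\langle\nabla v_\varepsilon,\nabla v\rangle\,dV
=\frac{\varepsilon^2}{2}\int_\Sigma|\nabla v|^4\,dV+o(\varepsilon^2).
$$

The left side is determined, because on $\Gamma$

$$
\partial_\nu v=S_gf,\qquad \partial_\nu v_\varepsilon=\varepsilon^{-1}\Lambda_g(\varepsilon f),\qquad |\nabla v_\varepsilon|^2=(df/d\ell)^2+(\partial_\nu v_\varepsilon)^2 .
$$

Divide by $\varepsilon^2$ and let $\varepsilon\to0$. ∎

## 3. The moment argument

Let $X$ be the orientation double cover of $\Sigma$, with the lifted metric. A point of $X$ is a point of $\Sigma$ together with an orientation of its tangent plane. So $X$ is canonically oriented, and it is a possibly disconnected Riemann surface with boundary. Reversing the orientation defines an antiholomorphic isometric involution $\tau$ of $X$ without fixed points. We identify functions on $\Sigma$ with $\tau$-invariant functions on $X$.

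Let $\mathcal O(X)$ be the algebra of functions that are smooth on $X$ and holomorphic in its interior. If $a\in\mathcal O(X)$, then $a^*:=\overline{a\circ\tau}$ also lies in $\mathcal O(X)$.

**Lemma 3.** *For each $p\in X$ there is $k\in\mathcal O(X)$ that vanishes exactly at $p$ and has $dk(p)\ne0$.*

*Proof.* Attach an open collar to $\Sigma$ and extend the metric. The orientation cover of the result contains $X$, and its components are non-compact Riemann surfaces. Apply (B) on the component containing $p$, and put $k=1$ on the others. ∎

**Lemma 4.** *Let $Q:\Sigma\to\mathbb R$ be continuous. If*

$$
\int_\Sigma Q\,|\nabla v|^4\,dV=0
$$

*for every real harmonic $v\in C^\infty(\Sigma)$, then $Q=0$.*

*Proof.* Suppose not. After changing the sign of $Q$ if necessary, there is $p\in X$ with $Q(p)=Q(\tau p)>0$. Take $k$ from Lemma 3 and put

$$
h=kk^*=x+iy,
$$

where $x$ and $y$ are real functions on $X$. Then $h\circ\tau=\bar h$, the only zeros of $h$ are $p$ and $\tau p$, and $\nabla x(p)\neq0$.

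For $s,t\in\mathbb R$, define the entire function

$$
\Phi(z)=\int_0^z e^{(s\zeta+t\zeta^2)/4}\,d\zeta .
$$

Since $\Phi(\bar z)=\overline{\Phi(z)}$, the harmonic function $v=\operatorname{Re}\Phi(h)$ is $\tau$-invariant, so the hypothesis applies to it. The Cauchy–Riemann equations give $|\nabla v|=|\Phi'(h)|\,|\nabla x|$. Therefore

$$
\int_X Q\,|\nabla x|^4\,e^{sx+t(x^2-y^2)}\,dV=0\qquad\text{for all }s,t\in\mathbb R .
$$

The operator $2\partial_s^2-\partial_t$ multiplies the exponential by $x^2+y^2=|h|^2$. Applying it $n$ times and setting $s=t=0$ shows that

$$
\int_X Q\,|\nabla x|^4\,\chi(|h|^2)\,dV=0 \tag{3}
$$

for $\chi(\rho)=\rho^n$, $n=0,1,2,\dots$. By polynomial approximation on $[0,\max|h|^2]$, identity (3) holds for every continuous $\chi$.

The compact set $\{Q\le0\}$ contains no zero of $h$, so $|h|^2\ge r$ on it for some $r>0$. Take $\chi(\rho)=\max(r-\rho,0)$. The integrand in (3) is then continuous, non-negative, and positive at $p$. This is a contradiction. ∎

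If $\Sigma$ is orientable, the cover is unnecessary: the same argument works on $\Sigma$ with $h=k$.

## 4. Proof of Theorem 1

We use the following theorem of Lassas and Uhlmann [LU], which is proved in Section 5.

**Proposition 5.** *Let $(\Sigma_1,g_1)$ and $(\Sigma_2,g_2)$ be surfaces with the same boundary $\Gamma$ and with $S_{g_1}=S_{g_2}$. Then there is a diffeomorphism $F:\Sigma_1\to\Sigma_2$ such that $F|_\Gamma=\mathrm{Id}$ and $F^*g_2=cg_1$ for a smooth function $c>0$.*

Under the hypothesis of Theorem 1, Lemma 2 gives $S_{g_1}=S_{g_2}$. Take $F$ and $c$ from Proposition 5.

Let $v\in C^\infty(\Sigma_1)$ be real and harmonic. Since $F$ is conformal and fixes $\Gamma$, the function $v\circ F^{-1}$ is harmonic on $\Sigma_2$ and has the same boundary values as $v$. By Lemma 2 and a change of variables,

$$
\int_{\Sigma_1}|dv|_{g_1}^4\,dV_{g_1}
=\int_{\Sigma_2}|d(v\circ F^{-1})|_{g_2}^4\,dV_{g_2}
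=\int_{\Sigma_1}c^{-2}\,|dv|_{g_1}^4\;c\,dV_{g_1}.
$$

Lemma 4 with $Q=1-c^{-1}$ gives $c=1$. Hence $F$ is an isometry. ∎

## 5. The conformal class

We now prove Proposition 5, using Lemma 3 again. The strategy of recovering the algebra of holomorphic functions is Belishev's [Be]; see [Sh] for a detailed treatment of the oriented case. Belishev and Korikov [BK] carried this strategy over to the orientation cover. Quotients of holomorphic forms were used in this problem by Henkin and Michel [HM], and Step 2 below is the classical argument of Bers [Bers].

Let $X_j$ be the orientation cover of $\Sigma_j$, and write $\mathcal O_j=\mathcal O(X_j)$. By (A), the two metrics induce the same arc length on $\Gamma$. At a point of $\Gamma$, an orientation of $\Sigma_j$ amounts to a choice of unit tangent vector $T$ to $\Gamma$, by requiring $(\nu,T)$ to be positive. This identifies both $\partial X_1$ and $\partial X_2$ with the unit tangent bundle $B$ of $\Gamma$. The two covers induce on $B$ the same involution $\tau$ and the same positive unit tangent field $T$.

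We use the boundary form of the identity theorem.

**(U)** *Let $\omega$ be a holomorphic 1-form, smooth up to the boundary, on a connected relatively open set $W\subset X_j$. If $\omega(T)=0$ on an arc of $W\cap B$, then $\omega=0$.*

Indeed, locally $\omega=w\,dz$ with $w=0$ on the arc. The extension of $w$ by zero across the arc is holomorphic by Morera's theorem, so the usual identity theorem applies.

### Step 1. Each $a\in\mathcal O_1$ agrees on $B$ with a unique $\hat a\in\mathcal O_2$

Uniqueness follows from the maximum principle.

If $v\in C^\infty(X_j)$ is a complex-valued harmonic function, then $\partial v=v_z\,dz$ is a holomorphic 1-form, and

$$
2\,\partial v(T)=Tv+i\,\partial_\nu v\quad\text{on }B. \tag{4}
$$

Given $a\in\mathcal O_1$, the function $v_1=a+a\circ\tau$ is $\tau$-invariant and harmonic, and $\partial v_1=da$. Let $v_2$ be the harmonic function on $\Sigma_2$ with the same values on $\Gamma$, and put $\omega_a=\partial v_2$ on $X_2$. Since $S_{g_1}=S_{g_2}$, formula (4) gives

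$$
\omega_a(T)=Ta\quad\text{on }B. \tag{5}
$$

Suppose first that $a$ is non-constant on each component of $X_1$. By (U), $Ta$ vanishes on no arc of $B$. So $\omega_a$ vanishes identically on no component of $X_2$, and its interior zeros are isolated. Consequently the open set $W=\{\omega_a\ne0\}$ meets each component of $X_2$ in a connected set, and $W\cap B$ is dense in $B$. On $W$ define the holomorphic function

$$
b=\frac{\omega_{a^2}}{2\,\omega_a}.
$$

By (5), on $W\cap B$ we have $b=T(a^2)/(2Ta)=a$, and hence $(db-\omega_a)(T)=0$. By (U), $db=\omega_a$ on all of $W$.

Every point of $X_2$ has a disc or half-disc neighbourhood $D$ on which $\omega_a$ has a smooth primitive. This primitive differs from $b$ by a constant on $D\cap W$, which is connected and dense in $D$. So $b$ extends to an element $\hat a\in\mathcal O_2$, and $\hat a=a$ on $B$ by continuity.

For general $a$, use Lemma 3 on each component to choose $a_0\in\mathcal O_1$ that is non-constant on every component. Then $a+\lambda a_0$ has the same property for all but finitely many $\lambda\in\mathbb C$. Apply the case just proved to $a+\lambda a_0$ and $a_0$, and write $a=(a+\lambda a_0)-\lambda a_0$.

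The two surfaces play symmetric roles. Therefore $a\mapsto\hat a$ is an isomorphism $\mathcal O_1\to\mathcal O_2$ of unital $\mathbb C$-algebras. It commutes with $a\mapsto a^*$, as one sees by comparing values on $B$.

### Step 2. The isomorphism comes from a conformal map

We claim that for each $p\in X_1$ there is a unique $G(p)\in X_2$ such that

$$
\hat a(G(p))=a(p)\quad\text{for all }a\in\mathcal O_1. \tag{6}
$$

Uniqueness holds because $\mathcal O_2$ separates points, by Lemma 3. For $p\in B$, take $G(p)=p$.

For interior $p$, take $k$ from Lemma 3. It is not invertible in $\mathcal O_1$, so $\hat k$ is not invertible in $\mathcal O_2$ and has a zero $q$. Every $a\in\mathcal O_1$ can be written as $a=a(p)+kb$ with $b\in\mathcal O_1$. Then $\hat a=a(p)+\hat k\hat b$, so $G(p)=q$ satisfies (6).

Exchanging the two surfaces gives an inverse of $G$. By (6) the graph of $G$ is closed, so $G$ is continuous by compactness. Given $p\in X_1$, Lemma 3 provides a function $\hat a$ that is a holomorphic coordinate near $G(p)$. Near $p$ we then have $G=\hat a^{-1}\circ a$, where $\hat a^{-1}$ is the inverse of this coordinate map. Thus $G$ is holomorphic and smooth up to the boundary. The same holds for $G^{-1}$.

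Finally, for all $a\in\mathcal O_1$,

$$
\hat a(\tau G(p))=\overline{(\hat a)^*(G(p))}=\overline{a^*(p)}=a(\tau p).
$$

By uniqueness in (6), $G\circ\tau=\tau\circ G$. So $G$ descends to a conformal diffeomorphism $F:\Sigma_1\to\Sigma_2$ that is the identity on $\Gamma$. ∎
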